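\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\E{{\sf E}}
\def\vol{{\sf vol}}
\def\poly{{\rm poly}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{\Large\bf A Quantum Lower Bound for Computing Gaussian Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a quantum algorithm needs
$\Omega\big(\eps^{-1}\sqrt{n/\log(1/\eps)}\big)$ membership queries to estimate,
within relative error $\eps$, the Gaussian measure of a convex set in $\R^n$ that
contains the unit ball. The same bound holds for the volume of a convex body, and
for separation queries. In earlier quantum lower bounds, dimension and accuracy
enter additively; here they multiply. The hard instances are products of
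low-dimensional polytopes. For products we also give a matching algorithm: the
measure of a product of $k$ convex sets of polylogarithmic dimension can be
estimated with $\tilde O(\sqrt{k}/\eps)$ queries. The complexity for general convex
sets remains open.
\end{abstract}

\section{Introduction}

Volume estimation is a standard test of what a model of computation can do with a
convex body. No deterministic algorithm with polynomially many oracle queries can
come within an exponential factor of the volume \cite{BF87}, whereas the randomized
algorithm of Dyer, Frieze and Kannan \cite{DFK91} achieves any relative error $\eps$.
A long series of improvements led to the algorithm of Cousins and Vempala
\cite{CV14}, which estimates the Gaussian measure of a convex set containing the unit
ball with $\tilde O(n^3/\eps^2)$ membership queries.\footnote{The $\tilde O$ and
$\tilde\Theta$ notation hides logarithmic factors only.} They later obtained this
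bound for the volume of a well-rounded body \cite{CV18}, and Liu, Peng, Stepin and
Tang \cite{LPST26} recently showed that a cubic number of queries also suffices for
rounding. Rademacher and Vempala \cite{RV08} proved a nearly quadratic lower bound
for randomized volume algorithms.

Quantum algorithms are faster. Chakrabarti, Childs, Hung, Li, Wang and Wu
\cite{CCH23} estimated volume with $\tilde O(n^3+n^{5/2}/\eps)$ queries. Improvements
followed in \cite{CH23,CAG26,Z26}, and Zhang \cite{Z26} reached
$\tilde O(n^{5/2}+n^{3/2}/\eps)$. Less is known from below. The bound of \cite{CCH23}
is $\Omega(\sqrt n+1/\eps)$, and Zhang proved $\Omega(n)$ for constant $\eps$. For
fixed dimension, the dependence on $\eps$ is studied in \cite{CAG25}.

Must the dimension multiply the cost of accuracy? It does so in all these algorithms,
but the lower bounds leave room for a complexity of $\poly(n)+\tilde O(1/\eps)$. Such an
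algorithm would pay once to learn the rough shape of the body, and would then refine
its estimate at a rate independent of $n$. In this paper we show that this is
impossible.

We write $B_n$ for the Euclidean unit ball and $\gamma$ for the standard Gaussian
measure. Throughout, $\mu$ is either $\gamma$ or the Lebesgue measure $\vol$, in the
dimension given by the context.

\begin{problem}[Gaussian Volume, Volume]\label{prob}
The input is a number $\eps\in(0,1)$ and a membership oracle for a convex set $K$
with $B_n\subseteq K\subseteq\R^n$. If $\mu=\vol$, the radius of a ball around the
origin containing $K$ is also given. Output a number that lies in
$[(1-\eps)\mu(K),(1+\eps)\mu(K)]$ with probability at least $3/4$.
\end{problem}

Our main result is the following lower bound.

\begin{theorem}\label{thm:lower}
Let $2^{-n/6}\le\eps\le1/640$. For both $\mu=\gamma$ and $\mu=\vol$, any quantum
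algorithm for Problem \ref{prob} makes
\[
\Omega\left(\frac1\eps\sqrt{\frac{n}{\log(1/\eps)}}\right)
\]
queries. This remains true with a separation oracle. It also remains true if $K$ is
promised to be a product of polytopes $K_i$ of dimensions $b_i\le b=6\log_2(1/\eps)$,
with $B_{b_i}\subseteq K_i\subseteq3bB_{b_i}$.
\end{theorem}

The promise implies that $K\subseteq O(\sqrt{n\log(1/\eps)})B_n$, so the difficulty
does not come from rounding. Theorem \ref{thm:lower} improves on $\Omega(n+1/\eps)$ by
a polynomial factor whenever $n^{-C}\le\eps\le n^{-1/2-c}$ for constants $c,C>0$. For
example, at $\eps=1/n$ it gives $n^{3/2}$ in place of $n$, up to a logarithmic factor.

One might expect a product of $k$ unrelated factors to cost at least $k$ times as much
as one factor, which would give a lower bound near $n/\eps$. Our second result shows
that this is false.

\begin{theorem}\label{thm:upper}
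Let $K=K_1\times\dots\times K_k$, where the splitting of the coordinates is known and
$K_i\supseteq B_{b_i}$ is convex, of dimension $b_i\le b$. A quantum algorithm solves
Problem \ref{prob} for $\mu=\gamma$ with
\[
\frac{\sqrt k}{\eps}\cdot\poly\big(b,\log(2k/\eps)\big)
\]
membership queries to $K$. If $K_i\subseteq RB_{b_i}$ for all $i$, the same holds for
$\mu=\vol$, with an additional factor $\poly(R)$.
\end{theorem}

Hence, on the class of bodies in Theorem \ref{thm:lower}, the quantum query complexity
of both problems is $\tilde\Theta(\sqrt n/\eps)$. We fall short of determining it for
all convex sets. Our bound and the $n^{3/2}/\eps$ term of \cite{Z26} differ by a factor
of about $n$.

\section{Overview of results and techniques}

Both results come from one observation. If all coordinates of a point outside a chosen
set of factors are zero, then a membership query at that point asks whether \emph{some}
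chosen factor rejects. A query to a product is therefore an OR of up to $k$ tests, and
a quantum algorithm can get about $\sqrt k$ tests' worth of information from such a
query.

\subsection{Outline of the lower bound}

We construct a polytope of dimension $O(\log(1/\eps))$ with $M\approx1/\eps$ congruent,
pairwise disjoint caps. Together the caps hold a constant fraction of its measure.
Their normals are the words of a small-bias code \cite{NN93}. In a product of $k$
copies, each of the $kM$ caps is either kept or cut off.

Changing any one of these choices changes the measure by more than the allowed error.
On the other hand, a point lies in at most one cap of each factor. Ambainis's adversary
method \cite{A02} then gives a lower bound of order $kM/\sqrt k$.

Encoding bits in disjoint pieces near the boundary is an old idea in volume lower
bounds. The two bounds of \cite{CCH23} use, separately, a reduction from search with
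wildcards \cite{AM14} and a reduction from mean estimation. What we need in addition is
a single low-dimensional factor that carries $1/\eps$ bits, each of which affects the
measure by a factor $1+\Omega(\eps)$.

\subsection{Outline of the algorithm and analysis}

For each factor we design a classical randomized test whose acceptance probability
$a_i$ is, up to a tiny error, an affine function of $\ln\mu(K_i)$. The test uses a
telescoping product in the manner of \cite{DFK91}. A theorem of Gily\'en, Arunachalam
and Wiebe \cite{GAW19} turns the test into a circuit that applies the phase $e^{ia_i}$.

When the $k$ circuits run side by side, their phases add, and a single phase estimation
finds $\sum_ia_i$. No individual $a_i$ is ever estimated, so there are no sampling
errors to accumulate over the factors. Running the circuits side by side requires one
query to each factor at the same time. Belovs's group testing algorithm \cite{B15}
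supplies these $k$ answers with $\tilde O(\sqrt k)$ queries to $K$.

\subsection{Preliminaries}

The state of a quantum algorithm is a unit vector in $L^2(\Omega;H)$. Here $\Omega$ is
a measure space of labels, $H$ is a Hilbert space holding the answer register and any
workspace, and each label $\omega$ specifies a query point $x(\omega)\in\R^n$. A query
acts on the component at $\omega$ by a unitary that depends only on the oracle's answer
at $x(\omega)$. For membership, it flips an answer bit if $x(\omega)\in K$. Between
queries the algorithm may apply any unitary that does not depend on $K$.

This model includes queries on a finite grid, so the lower bound applies to finite
circuits. It also lets the algorithm use real random numbers, as classical sampling
algorithms do. Since $0\in K$, a controlled query can be simulated by querying the
origin when the control is off. A separation oracle additionally returns, for
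$x\notin K$, an inequality that is valid for $K$ and violated by $x$. An algorithm must
work with every such oracle.

The algorithm uses three known results. The lower bound uses none of them.

\begin{theorem}[\cite{LV06a,LV06b}]\label{thm:sample}
Given $R$, $\nu>0$ and a membership oracle for a convex set $L$ with
$B_b\subseteq L\subseteq RB_b$, a randomized algorithm that always makes at most
$\poly(b,R,\log(1/\nu))$ queries outputs a point whose law is within total variation
distance $\nu$ of the normalized restriction of $\mu$ to $L$.
\end{theorem}

\begin{theorem}[\cite{B15}]\label{thm:group}
An unknown string $y\in\{0,1\}^k$ can be found with probability at least $2/3$ using
$O(\sqrt k)$ quantum queries to the function $S\mapsto\bigvee_{i\in S}y_i$, where
$S\subseteq[k]$.
\end{theorem}

\begin{theorem}[\cite{GAW19}]\label{thm:phase}
Suppose that a unitary $U$ maps $\ket c\ket0$ to
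\[
\ket c\Big(\sqrt{p(c)}\,\ket{\psi_{c,1}}\ket1+\sqrt{1-p(c)}\,\ket{\psi_{c,0}}\ket0\Big),
\]
where the $\psi_{c,j}$ are unit vectors. Then the map
$\ket c\ket0\mapsto e^{ip(c)}\ket c\ket0$ can be implemented within norm $\delta<1/3$
by a circuit with $O(\log(1/\delta))$ controlled uses of $U$ and $U^{-1}$. The other
gates do not depend on $U$.
\end{theorem}

\section{Algorithm}

We now describe the algorithm of Theorem \ref{thm:upper}. Put $\eta=\eps/(16k)$. If
$\mu=\gamma$, put $R=2\sqrt{b\ln(5b)+\ln(1/\eta)}$. If $\mu=\vol$, let $R\ge2$ be the
given radius. Set
\[
m=\lceil b\log_2R\rceil,\qquad r_\ell=\min\{(1+1/b)^\ell,R\}\quad(0\le\ell\le m),
\]
so that $r_0=1$ and $r_m=R$. Let $J$ be the least positive integer with
$3m(2/3)^J\le\eta$, and let $\Lambda=mJ$ and $\nu=\eta/(\Lambda J)$.

The classical test for one factor is in Figure \ref{fig:test}. We write $a_i$ for the
exact probability that {\bf Test}$(i)$ accepts, and $A=a_1+\dots+a_k\in[0,k]$. The main
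algorithm, in Figure \ref{fig:main}, finds $A$ one scale at a time, following Kitaev's
phase estimation \cite{K95}. It calls a gate $\Phi_t$ that multiplies $\ket1$ by
$e^{itA}$ and fixes $\ket0$. This gate is constructed in Lemma \ref{lem:gate}.

\begin{figure}[h]
\fbox{\parbox{0.97\textwidth}{
{\bf Test}$(i)$: Index $i$ of a factor.
\begin{enumerate}
\item Choose $\ell\in[m]$ and $j\in[J]$ uniformly. With probability $1-1/j$, reject.
\item Use Theorem \ref{thm:sample}, with error $\nu$, to draw $j$ independent points
from $K_i\cap r_\ell B_{b_i}$.
\item Accept if and only if all $j$ points have norm greater than $r_{\ell-1}$.
\end{enumerate}}}
\caption{Test for one factor}\label{fig:test}
\end{figure}

\begin{figure}[h]
\fbox{\parbox{0.97\textwidth}{
{\bf ProductVolume}$(K,\eps)$: Membership oracle for $K$, error parameter $\eps$.

\medskip
{\bf Initialize:} $\hat A=0$, $s_0=-\lceil\log_2k\rceil$,
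$s_1=\lceil\log_2(2\Lambda/\eps)\rceil$, $S=s_1-s_0+1$.
\begin{enumerate}
\item For $s=s_0,\dots,s_1$:
\begin{itemize}
\item Start from $(\ket0+\ket1)/\sqrt2$. If $s<0$, apply $\Phi_{2^s}$ once. Otherwise
apply $\Phi_1$ a total of $2^s$ times. Multiply $\ket1$ by $e^{-i2^s\hat A}$, and
measure in the basis $(\ket0\pm i\ket1)/\sqrt2$, recording $\pm1$.
\item Repeat this $\lceil128\ln(20S)\rceil$ times. Let $\hat\theta\in[-1,1]$ be the
number whose sine is closest to the average outcome.
\item Set $\hat A\leftarrow\hat A+2^{-s}\hat\theta$.
\end{itemize}
\item Return $e^{\Lambda\hat A}\prod_{i=1}^k\mu(B_{b_i})$.
\end{enumerate}}}
\caption{Volume algorithm for products}\label{fig:main}
\end{figure}

\section{Disjoint caps}

This section constructs one factor of the hard instance. Fix an integer $r\ge5$, and
let $M=2^r$ and $b=6r$.

\begin{lemma}\label{lem:code}
There are unit vectors $u_z\in\R^b$, indexed by $z\in\mathbb F_2^r$, with the following
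properties.
\begin{enumerate}
\item[(a)] $u_z\cdot u_y\le1/2$ for $z\ne y$.
\item[(b)] For each $t\in\mathbb F_2^r$, some orthogonal map sends every $u_z$ to
$u_{z+t}$.
\item[(c)] $\max_zu_z\cdot x\ge\|x\|/(2b)$ for all $x\in\R^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b\le M-1$, we can draw $g_1,\dots,g_b$ without replacement from the nonzero
vectors of $\mathbb F_2^r$. Define
\[
u_z=b^{-1/2}\big((-1)^{z\cdot g_1},\dots,(-1)^{z\cdot g_b}\big).
\]
Then $u_z\cdot u_y$ is the average of the signs $(-1)^{(z+y)\cdot g_j}$. If $z+y\neq0$,
these signs are drawn from a population with negative mean. By Hoeffding's inequality,
which also holds for sampling without replacement, their average exceeds $1/2$ with
probability at most $e^{-b/8}$. As $Me^{-b/8}=e^{r(\ln2-3/4)}<1$, some choice satisfies
(a). For (b), use the diagonal matrix with entries $(-1)^{t\cdot g_j}$.

For (c), let $x\neq0$, let $z$ be uniform and put $Y=u_z\cdot x$. The $g_j$ are nonzero
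and distinct, so $\E Y=0$ and $\E Y^2=\|x\|^2/b$. Also $|Y|\le\|x\|$. Hence
\[
\max_zu_z\cdot x\ \ge\ \E\max\{Y,0\}=\frac{\E|Y|}2\ \ge\ \frac{\E Y^2}{2\|x\|}
=\frac{\|x\|}{2b}.\qedhere
\]
\end{proof}

Define an inner polytope, an outer polytope and the caps between them:
\begin{align*}
P&=\{x:u_z\cdot x\le1\text{ for all }z\},\\
Q&=\{x\in\tfrac43P:(u_z+u_y)\cdot x\le2\text{ for all }z\ne y\},\\
D_z&=\{x\in Q:u_z\cdot x>1\}.
\end{align*}
By Lemma \ref{lem:code}(c), we have $B_b\subseteq P\subseteq Q\subseteq3bB_b$. The
inequalities for pairs make the caps disjoint, so $P$ and the sets $D_z$ partition $Q$.
Both choices of $\mu$ are invariant under orthogonal maps. By Lemma \ref{lem:code}(b),
all the caps therefore have the same measure.

\begin{lemma}\label{lem:cap}
For both choices of $\mu$ and for every $z$, we have $\mu(D_z)\ge\mu(Q)/(9M)$.
\end{lemma}

\begin{proof}
Let $C_z$ be the set of $x\in P$ at which $u_y\cdot x$ is largest for $y=z$. These sets
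cover $P$ and are congruent, so $\mu(C_z)\ge\mu(P)/M$.

Let $p=\frac43u_z$. It lies in $\frac43P$, and Lemma \ref{lem:code}(a) gives
$(u_y+u_{y'})\cdot p\le\frac43\cdot\frac32=2$ for $y\neq y'$. Thus $p\in Q$. Consider
the affine map
\[
\varphi(x)=x+(1-u_z\cdot x)\,p.
\]
It replaces the component $s=u_z\cdot x$ by $(4-s)/3$ and fixes the component
orthogonal to $u_z$. Its Jacobian has absolute value $1/3$.

For almost every $x\in C_z$ we have $0<s<1$. For such $x$, the point $x/s$ is in $P$, so
$\varphi(x)=s(x/s)+(1-s)p$ is in $Q$. Since $(4-s)/3>1$, it is in $D_z$. Moreover
$\|\varphi(x)\|^2\le\|x\|^2+16/9$. For either measure, it follows that
\[
\mu(D_z)\ \ge\ \frac{e^{-8/9}}3\,\mu(C_z)\ \ge\ \frac{\mu(P)}{8M}.
\]
Hence $\mu(Q)=\mu(P)+M\mu(D_z)\le9M\mu(D_z)$.
\end{proof}

\section{Lower bound}

The proof has two parts: a bound for oracles that reveal one bit from a short list, and
a family of convex bodies whose oracles have this form.

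\subsection{Queries with short lists}

Consider a family of oracles indexed by $w\in\{0,1\}^N$. We say that it has \emph{lists
of length $k$} if every query point $x$ has an ordered list $S(x)$ of at most $k$ indices
with the following property. The answer at $x$ is determined by $x$ together with the
first $j\in S(x)$ for which $w_j=1$, or with the fact that there is no such $j$.

An \emph{edge} is a pair $(w,w')$ in which $w'$ is obtained from $w$ by changing one $0$
to a $1$. We call $w$ its lower end and $w'$ its upper end. The next lemma is an instance
of the adversary method \cite{A02}; we give the proof in our model.

\begin{lemma}\label{lem:adv}
Suppose that the oracles have lists of length $k$, and that the two ends of every edge
have disjoint sets of correct outputs. Then a quantum algorithm that is correct with
probability at least $3/4$ for every $w$ makes at least $N/(30\sqrt k)$ queries.
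\end{lemma}

\begin{proof}
Let $\psi_w$ be the current state on input $w$, and let
$W=\sum|\langle\psi_w,\psi_{w'}\rangle|$, where the sum is over all edges. Initially
$W=N2^{N-1}$. At the end, for each edge, some measurement event has probability at least
$3/4$ under $\psi_w$ and at most $1/4$ under $\psi_{w'}$. This implies
$|\langle\psi_w,\psi_{w'}\rangle|\le\sqrt3/2$. So $W$ decreases by at least
$(1-\sqrt3/2)N2^{N-1}$ in total. Only queries can change $W$.

Just before a query, let $\alpha_w(\omega)=\|\psi_w(\omega)\|$. Let $E(x)$ be the set of
edges whose two oracles give different answers at $x$. The query decreases $W$ by at most
\[
\int_\Omega\sum_{(w,w')\in E(x(\omega))}2\alpha_w\alpha_{w'}\,d\omega
\ \le\ \int_\Omega\sum_{(w,w')\in E(x(\omega))}
\Big(\frac{\alpha_w^2}{\sqrt k}+\sqrt k\,\alpha_{w'}^2\Big)\,d\omega.
\]
If $(w,w')\in E(x)$, then the changed index lies in $S(x)$, and it is the first index of
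that list at which $w'$ equals $1$. A given string is therefore the lower end of at most
$k$ edges of $E(x)$, and the upper end of at most one. As $\int\alpha_w^2=1$ for each
$w$, the decrease is at most $2\sqrt k\,2^N$. The number of queries is thus at least
$(1-\sqrt3/2)N/(4\sqrt k)\ge N/(30\sqrt k)$.
\end{proof}

\subsection{Complexity of estimating the measure}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $M=2^r$ be the largest power of two with $M\le1/(20\eps)$. Then $r\ge5$ and
$M>1/(40\eps)$. Put $b'=6r$, so that $b'\le6\log_2(1/\eps)\le n$, and let
$k=\lfloor n/b'\rfloor\ge n/(2b')$. Take $P$, $Q$ and the caps $D_z$ in $\R^{b'}$ from
the previous section.

For a string $w=(w_{i,z})$ of length $N=kM$, define
\begin{align*}
K_{w,i}&=\{x\in Q:u_z\cdot x\le1\text{ for every }z\text{ with }w_{i,z}=1\},\\
K_w&=K_{w,1}\times\dots\times K_{w,k}\times[-1,1]^{n-kb'}.
\end{align*}
Each $K_{w,i}$ is a polytope between $P$ and $Q$, so $K_w$ satisfies the promise of the
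theorem. The polytope $K_{w,i}$ is $Q$ with the caps indexed by the ones of $w_{i,\cdot}$
removed.

We check the two hypotheses of Lemma \ref{lem:adv}. Suppose first that $(w,w')$ is an
edge, with changed index $(i,z)$. Both choices of $\mu$ are product measures, so Lemma
\ref{lem:cap} gives
\[
\frac{\mu(K_{w'})}{\mu(K_w)}=1-\frac{\mu(D_z)}{\mu(K_{w,i})}\le1-\frac1{9M}<1-2\eps.
\]
It follows that $(1+\eps)\mu(K_{w'})<(1-\eps)\mu(K_w)$. No output is correct for both
bodies.

Next, let $x$ be a query point, with blocks $x_1,\dots,x_k$. If
$x\notin Q^k\times[-1,1]^{n-kb'}$, let $S(x)$ be empty. The oracle rejects $x$, and a
separation oracle returns a violated inequality of this fixed polytope, chosen
independently of $w$. Otherwise, let $S(x)$ list the pairs $(i,z)$ with $x_i\in D_z$, in
order of $i$. The caps are disjoint, so there are at most $k$ such pairs. The point $x$
lies in $K_w$ exactly when $w$ vanishes on $S(x)$. If it does not, the separation oracle
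returns $u_z\cdot x_i\le1$ for the first listed pair with $w_{i,z}=1$. Both families of
oracles therefore have lists of length $k$.

By Lemma \ref{lem:adv}, the number of queries is at least
\[
\frac{M\sqrt k}{30}\ \ge\ \frac1{1200\,\eps}\sqrt{\frac{n}{12\log_2(1/\eps)}}.\qedhere
\]
\end{proof}

\section{Analysis of the algorithm}

We prove Theorem \ref{thm:upper} in three steps. We relate $a_i$ to $\ln\mu(K_i)$,
construct the gate $\Phi_t$, and bound the error of the phase estimation. By adding
queries at the origin, we may assume that every run of every test makes exactly $q$
queries, where $q=\poly(b,R,\log(2k/\eps))$.

\subsection{Acceptance probabilities}

\begin{lemma}\label{lem:test}
For each $i$, we have $|\ln\mu(K_i)-\ln\mu(B_{b_i})-\Lambda a_i|\le3\eta$.
\end{lemma}

\begin{proof}
Write $L_\ell=K_i\cap r_\ell B_{b_i}$, so that $L_0=B_{b_i}$. We first show that
\begin{equation}\label{eq:tail}
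0\le\ln\mu(K_i)-\ln\mu(L_m)\le\eta.
\end{equation}
For $\mu=\vol$ the two sets are equal. For $\mu=\gamma$, the unit ball contains a cube of
side $2/\sqrt{b_i}$, so
\[
\gamma(B_{b_i})\ge e^{-1/2}(\pi b_i/2)^{-b_i/2}\ge(3b)^{-b}.
\]
Markov's inequality for $e^{\|x\|^2/4}$ shows that the complement of $RB_{b_i}$ has
measure at most $2^{b/2}e^{-R^2/4}\le\eta(3b)^{-b}$. This proves (\ref{eq:tail}).

Let $p_\ell=\mu(L_{\ell-1})/\mu(L_\ell)$. Since $K_i$ is convex and contains the origin,
$L_\ell\subseteq(1+1/b)L_{\ell-1}$. For both measures, dilating a set by $t\ge1$
multiplies its measure by at most $t^{b_i}$. Hence $p_\ell\ge1/e$. We have
\[
\ln\mu(L_m)-\ln\mu(L_0)=-\sum_{\ell=1}^m\ln p_\ell
=\sum_{\ell=1}^m\sum_{j\ge1}\frac{(1-p_\ell)^j}{j}.
\]
The terms with $j>J$ contribute at most $3m(2/3)^J\le\eta$. With exact samples, the
remaining terms would sum to $\Lambda$ times the acceptance probability of the test.
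Approximate samples change that probability by at most $J\nu=\eta/\Lambda$. Adding the
three errors proves the lemma.
\end{proof}

\subsection{Querying all factors at once}

A \emph{parallel query} applies the membership oracles of $K_1,\dots,K_k$ simultaneously
to $k$ separate registers.

\begin{lemma}\label{lem:parallel}
For $0<\delta<1/3$, a parallel query can be implemented within norm $\delta$ using
$O(\sqrt k\log(1/\delta))$ queries to $K$.
\end{lemma}

\begin{proof}
Fix the query points $x_1,\dots,x_k$, and let $y_i=1$ if $x_i\notin K_i$ and $y_i=0$
otherwise. For $S\subseteq[k]$, let $x^S$ be the point whose $i$th block is $x_i$ for
$i\in S$ and $0$ for $i\notin S$. Each factor contains the origin, so $x^S\notin K$ if
and only if $\bigvee_{i\in S}y_i=1$.

We can therefore run the algorithm of Theorem \ref{thm:group} with queries to $K$. Run it
$O(\log(1/\delta))$ times without measuring, and compute the most frequent output. This
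equals $y$ except with probability $\delta^2/4$. Add the complement of this string to
the answer registers, modulo $2$, and reverse the computation. The resulting state is
within norm $\delta$ of the correct one, with the workspace restored. The points $x_i$
act only as controls, so the same bound holds on superpositions of query points.
\end{proof}

\begin{lemma}\label{lem:gate}
For $0<t\le1$ and $0<\delta<1/3$, the gate $\Phi_t$ can be implemented within norm
$\delta$ using $q\sqrt k\cdot\poly(\log(kq/\delta))$ queries to $K$.
\end{lemma}

\begin{proof}
For each $i$, define a unitary $U_i$ controlled by a bit $c$. It prepares the random tape
of {\bf Test}$(i)$ in superposition and runs the test reversibly. It then sets a flag if
the test accepts, $c=1$, and an independent coin of bias $t$ comes up heads. The flag is
set with probability $p_i(c)=c\,t\,a_i$, and $U_i$ uses $O(q)$ queries to $K_i$.

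Theorem \ref{thm:phase} gives a circuit $G_i$ that implements
$\ket c\mapsto e^{icta_i}\ket c$ within norm $\delta/(2k)$. After padding, all these
circuits make the same number $q'=O(q\log(k/\delta))$ of queries, each to its own factor.

To apply $\Phi_t$, copy the input bit $c$ into $k$ separate registers, apply
$G_1\otimes\dots\otimes G_k$, and erase the copies. With exact circuits, this would
multiply $\ket c$ by $\prod_ie^{icta_i}=e^{ictA}$. The error of the actual circuits is at
most $\delta/2$.

The circuits act on disjoint registers, so their $j$th queries together form one parallel
query, for each $j\le q'$. Implement each parallel query by Lemma \ref{lem:parallel},
with error $\delta/(2q')$.
\end{proof}

\subsection{Accuracy of the estimate}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Assume first that the gates $\Phi_t$ are exact. We claim that, with probability at least
$9/10$, the inequality $|A-\hat A|\le2^{-s}$ holds at the start of every stage $s$, and
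also for $s=s_1+1$ at the end. It holds for $s=s_0$ because $0\le A\le k$.

If it holds at stage $s$, then $\theta=2^s(A-\hat A)$ lies in $[-1,1]$, and each
measurement has mean $\sin\theta$. By Hoeffding's inequality, the average is within $1/8$
of $\sin\theta$ except with probability $1/(10S)$. In that case
$|\sin\hat\theta-\sin\theta|\le1/8$. The derivative of the sine exceeds $1/2$ on
$[-1,1]$, so $|\hat\theta-\theta|\le1/4$. The updated estimate thus has error at most
$2^{-s-1}$. A union bound over the $S$ stages proves the claim.

At the end, $\Lambda|A-\hat A|\le\eps/4$. Summing Lemma \ref{lem:test} over the factors
shows that the logarithm of the output differs from $\ln\mu(K)$ by at most
$\eps/4+3k\eta<\eps/2$. So the output lies between $(1-\eps)\mu(K)$ and $(1+\eps)\mu(K)$.

The algorithm applies $T=O((\Lambda/\eps+S)\log(2S))$ gates $\Phi_t$. Implement each by
Lemma \ref{lem:gate} with $\delta=1/(20T)$. With measurements deferred to the end, the
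final state changes by at most $1/20$ in norm. The success probability changes by at most
$1/10$, and so remains above $3/4$. The total number of queries is
\[
T\,q\sqrt k\cdot\poly(\log(kqT))=\frac{\sqrt k}\eps\cdot\poly\big(b,R,\log(2k/\eps)\big).
\]
For $\mu=\gamma$, the radius $R$ is itself polynomial in $b$ and $\log(2k/\eps)$.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item The main open question is the exponent of $n$ in front of $1/\eps$ for general
convex bodies. By Theorem \ref{thm:upper}, a lower bound of $n^{1/2+c}/\eps$ cannot come
from products of factors of polylogarithmic dimension and radius.
\item Our algorithm uses the product structure twice: to turn one query into an OR, and
to write $\ln\mu(K)$ as a sum of phases that are generated on disjoint registers. We do
not know a replacement for the second step when the coordinates interact.
\item The factor $\sqrt{\log(1/\eps)}$ in Theorem \ref{thm:lower} comes from the
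dimension needed to hold $1/\eps$ disjoint caps of large total measure. We do not know
whether it can be removed.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{A02} A. Ambainis. Quantum lower bounds by quantum arguments.
\emph{J. Comput. Syst. Sci.}, 64, 2002.
\bibitem{AM14} A. Ambainis and A. Montanaro. Quantum algorithms for search with wildcards
and combinatorial group testing. \emph{Quantum Inf. Comput.}, 14, 2014.
\bibitem{BF87} I. B\'ar\'any and Z. F\"uredi. Computing the volume is difficult.
\emph{Discrete Comput. Geom.}, 2, 1987.
\bibitem{B15} A. Belovs. Quantum algorithms for learning symmetric juntas via the
adversary bound. \emph{Comput. Complexity}, 24, 2015.
\bibitem{CCH23} S. Chakrabarti, A. M. Childs, S.-H. Hung, T. Li, C. Wang and X. Wu.
Quantum algorithm for estimating volumes of convex bodies.
\emph{ACM Trans. Quantum Comput.}, 4, 2023.
\bibitem{CAG25} A. Cornelissen, S. Apers and S. Gribling. How to compute the volume in
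low dimension? \emph{ICALP}, 2025.
\bibitem{CAG26} A. Cornelissen, S. Apers and S. Gribling. Improved quantum volume
estimation with transducers and amortized quantum walks. arXiv:2609.40217, 2026.
\bibitem{CH23} A. Cornelissen and Y. Hamoudi. A sublinear-time quantum algorithm for
approximating partition functions. \emph{SODA}, 2023.
\bibitem{CV14} B. Cousins and S. Vempala. A cubic algorithm for computing Gaussian
volume. \emph{SODA}, 2014.
\bibitem{CV18} B. Cousins and S. Vempala. Gaussian cooling and $O^*(n^3)$ algorithms for
volume and Gaussian volume. \emph{SIAM J. Comput.}, 47, 2018.
\bibitem{DFK91} M. Dyer, A. Frieze and R. Kannan. A random polynomial-time algorithm for
approximating the volume of convex bodies. \emph{J. ACM}, 38, 1991.
\bibitem{GAW19} A. Gily\'en, S. Arunachalam and N. Wiebe. Optimizing quantum optimization
algorithms via faster quantum gradient computation. \emph{SODA}, 2019.
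\bibitem{K95} A. Kitaev. Quantum measurements and the Abelian stabilizer problem.
arXiv:quant-ph/9511026, 1995.
\bibitem{LPST26} Y. P. Liu, R. Peng, A. Stepin and C. Tang. Near-optimal oracle bounds
for isotropic rounding. arXiv:2610.06706, 2026.
\bibitem{LV06a} L. Lov\'asz and S. Vempala. Hit-and-run from a corner.
\emph{SIAM J. Comput.}, 35, 2006.
\bibitem{LV06b} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions:
sampling, rounding, integration and optimization. \emph{FOCS}, 2006.
\bibitem{NN93} J. Naor and M. Naor. Small-bias probability spaces: efficient
constructions and applications. \emph{SIAM J. Comput.}, 22, 1993.
\bibitem{RV08} L. Rademacher and S. Vempala. Dispersion of mass and the complexity of
randomized geometric algorithms. \emph{Adv. Math.}, 219, 2008.
\bibitem{Z26} R. Zhang. Improved upper and lower bounds for quantum convex-body volume
estimation. arXiv:2610.04987, 2026.
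\end{thebibliography}

\end{document}
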